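\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Solovay's theorems and the bounded arithmetic $\mathsf{V}^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathsf{V}^0}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ID}{\mathsf{I}\Delta_0}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GLV}{\mathsf{GLV}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\TPL}{\mathsf{TPL}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathrm{Con}}
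\newcommand{\tow}{\mathrm{tow}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\maketitle

\begin{abstract}
We study the provability logic of $\V$, the bounded arithmetic of constant-depth circuits, for provability predicates that are polynomially equivalent to the usual one and satisfy the derivability conditions.
We prove, with no unproved hypothesis, that its $\Sigma_1$-provability logic properly contains that of Peano Arithmetic.
We also prove that both of Solovay's arithmetical completeness theorems fail for $\V$ if a slightly superpolynomial, almost-everywhere form of Pudl\'ak's conjecture on finite consistency statements is provable in $\ID+\mathrm{supexp}$.
Both results come from a switching lemma for systems of equations over the quaternion group.
\end{abstract}

\section{Introduction}

Let $T$ be a sound arithmetical theory, and read $\Box$ as provability in $T$.
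For $T=\PA$, Solovay \cite{Sol} showed that the modal formulas all of whose instances are provable form the logic $\GL$, and that those all of whose instances are true form the logic $\mathsf S$.
If the propositional variables range over $\Sigma_1$ sentences, then $\GL$ is replaced by Visser's logic $\GLV$, which has the additional axiom $p\to\Box p$ for each variable $p$ (see \cite{Vis81,Boo}).
De Jongh, Jumelet, and Montagna \cite{JJM} showed that Solovay's proof works for every such $T$ containing $\ID+\exp$.

These proofs ask which of several events happens first.
So do the constructions of Rosser predicates with prescribed behavior by Guaspari and Solovay \cite{GS}, and Kurahashi's completeness theorems for the logics of all provability predicates and of all Rosser predicates \cite{Kur}.
Without exponentiation, a theory may be unable to certify the answer.
For example, formalized $\Sigma_1$-completeness for formulas in $\ID+\Omega_1$ would imply $\mathrm{NP}=\mathrm{coNP}$ \cite{Ver}.
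Whether Solovay's theorem nevertheless holds for bounded arithmetic is a long-standing problem \cite{BV93,BV06}.
Berarducci and Verbrugge \cite{BV93} embedded certain Kripke frames into $\ID+\Omega_1$ by modifying the construction.
Visser studied the logics obtained by varying the interpretation of arithmetic in a theory \cite{Vis15}, and the modal principles that can be verified in $\PA^-$ \cite{Vis26}.

The failure of one construction does not exclude another.
We therefore ask whether there are new valid principles:
\begin{itemize}
\item[Q1] Does a standard theory of bounded arithmetic validate more than $\GLV$ for $\Sigma_1$ sentences?
\item[Q2] Does such a theory validate more than $\GL$ for arbitrary sentences?
\end{itemize}
We consider $\V$, the base of the usual hierarchy of two-sorted bounded arithmetics \cite{CN}.
It is related to $\mathrm{AC}^0$ as $\mathsf S^1_2$ is related to polynomial time.
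Proofs are coded by strings, and the $\Sigma_1$ sentences are those asserting the existence of a string with an $\mathrm{AC}^0$ property.

The answer to Q1 is yes.
We show that for some $m$, the formula
\[
\Box\bigl((\Box\bot\to p\lor q)\land\neg(p\land q)\land(\Box p\lor\Box q\to\Box\bot)\bigr)\to\Box^m\bot
\]
is provable in $\V$ for all $\Sigma_1$ sentences $p$ and $q$ (Theorem \ref{Thm:GLV}).
In $\PA$, the two witness comparisons attached to a Rosser sentence refute this formula.

Our answer to Q2 is conditional.
Pudl\'ak \cite{Pud86,Pud17} conjectured that a theory $T$ has no polynomial-size proofs of the finite consistency statements of $T+\Con_T$.
Suppose that for $T=\V$, the lower bound $n^{\log^*n}$, for all large $n$, is provable in $\ID+\mathrm{supexp}$.
We show that both of Solovay's theorems then fail for $\V$, already for formulas with one variable (Theorem \ref{Thm:GL}).
Equivalently, either of Solovay's theorems for $\V$ would make this lower bound unprovable in $\ID+\mathrm{supexp}$.
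We do not settle the problem for $\ID+\Omega_1$ or $\mathsf S^1_2$.

The idea is as follows.
Arithmetical completeness requires the proofs of a contradiction to be colored with two colors, so that either color is possible but the two cannot occur together.
In $\V$, the color is computed by a constant-depth circuit.
We encode proofs so that such a circuit learns nothing about them.
The color of the proofs of length at most $n$ then has a short certificate, whether or not any such proof exists.
If the certified color changes from $n$ to $n+1$, we obtain a short proof of consistency up to $n$, and this is excluded by a lower bound.
For Q1 we need a lower bound only for bounded-depth Frege proofs, and we prove it.

Section \ref{Sec:Pre} contains the arithmetical preliminaries.
Section \ref{Sec:Comb} introduces the encoding and proves the switching lemma.
Section \ref{Sec:Split} contains the main argument, and Section \ref{Sec:PL} answers Q1 and Q2.
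In the Appendix, we construct a provability predicate of the kind to which our results apply.

\section{Preliminaries}\label{Sec:Pre}

The theory $\V$ has number variables $x,y,\ldots$ and string variables $X,Y,\ldots$.
A formula is $\Sigma^B_0$ if it has no string quantifiers and its number quantifiers are bounded.
The main axiom scheme is bounded $\Sigma^B_0$ comprehension.
The theory is finitely axiomatizable and contains $\ID$ \cite[Chapter V]{CN}.
It is sequential, because strings code sequences of numbers and strings.
A \emph{$\Sigma_1$ formula} is a $\Sigma^B_0$ formula preceded by existential quantifiers of either sort.
The \emph{size} of a witness is the maximum of its numbers and of the lengths of its strings.

We fix a finite axiomatization of $\V$, a Hilbert calculus, an efficient G\"odel numbering, and binary numerals $\num n$.
A \emph{proof} is a $\V$-proof in this calculus.
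Let $2^x_c$ be the $c$-fold exponential of $x$, and let $\tow(x)=2^1_x$.
These functions have $\Delta_0$ graphs, and $t\dn$ says that the value $t$ exists.
Put
\[
\E:=\V+\forall x\,(2^x\dn),\qquad \E^+:=\V+\forall x\,(\tow(x)\dn).
\]
In these theories every string is coded by a number, so they are notational variants of $\ID+\exp$ and $\ID+\mathrm{supexp}$.
A formula is \emph{elementary} if its quantifiers are bounded by terms that may contain exponentiation.

Our Frege systems use $\neg$ and $\lor$, and the depth of a formula counts nested blocks of disjunctions.
Once the numbers and the lengths of the strings are fixed, a $\Sigma^B_0$ formula translates into a propositional formula in the bits of the strings, of constant depth and polynomial size.
The next results follow from free-cut elimination.

\begin{fact}[{See \cite[Chapters V and VII]{CN} and \cite[Chapter V]{HP}}]\label{F:cut}\leavevmode
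\begin{enumerate}
\item (Parikh's theorem) Let $\theta$ be bounded.
If $\V\vdash\forall x\exists y\,\theta(x,y)$, then $y$ is provably bounded by a polynomial in $x$.
If $\E\vdash\forall x\exists y\,\theta(x,y)$, then $\V\vdash 2^x_c\dn\to\exists y\,\theta(x,y)$ for some $c$.
For $\E^+$, the same holds with the $c$-fold iterate of $\tow$.
\item (Witnessing) Suppose $\V\vdash\alpha\to\sigma_0\lor\sigma_1$, where $\alpha$ is $\Sigma^B_0$ and $\sigma_0,\sigma_1$ are $\Sigma_1$ sentences.
Then there is a $\Sigma^B_0$ formula $\gamma$ in the free variables of $\alpha$ such that $\V$ proves $\alpha\land\neg\gamma\to\sigma_0$ and $\alpha\land\gamma\to\sigma_1$.
\item (Translation) The translations of a $\Sigma^B_0$ theorem of $\V$ have Frege proofs of constant depth and polynomial size, provably in $\E$.
\end{enumerate}
\end{fact}

In clause 2, $\gamma$ says that the $\mathrm{AC}^0$ function supplied by the witnessing theorem returns a witness for $\sigma_1$.

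We say that sentences $\varphi_n$ have \emph{short proofs} if they have proofs of length polynomial in $n$.
For a sentence $\varphi$, let $\Con_\varphi(x)$ say that $\varphi$ has no proof of length at most $x$.

\begin{fact}[See \cite{Pud86,Pud87,Pud98}]\label{F:short}
The following sentences have short proofs, provably in $\E$:
\begin{enumerate}
\item $2^{\num n}_c\dn$ for fixed $c$, and $\tow(\num n)\dn$;
\item $\theta(\num n)$, where $\theta$ is elementary and $\E\vdash\forall x\,\theta(x)$;
\item the true instances $\theta(\num n)$ of a $\Sigma_1$ formula whose witnesses are bounded in size by a polynomial in $n$;
\item $\neg\varphi\to\Con_\varphi(\num n)$, for a fixed sentence $\varphi$.
\end{enumerate}
\end{fact}

Clause 2 follows from clause 1 and Parikh's theorem.
Clause 4 is Pudl\'ak's upper bound for the finitely axiomatized sequential theory $\V+\neg\varphi$.

\begin{fact}[Pudl\'ak \cite{Pud85}]\label{F:G2}
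No consistent finite extension of $\V$ proves its own consistency on a definable cut.
For each $c$, there is a cut definable in $\V$ on which $2^x_c\dn$ holds.
\end{fact}

Since $\V$ cannot carry out arbitrary polynomial-time computations, the way in which proofs are presented to it matters.
Our results cover every presentation with the following properties.
We write $\Box\varphi(\dot x)$ for $\PR(\gn{\varphi(\dot x)})$.
For fixed $\varphi$, the function $x\mapsto\gn{\varphi(\dot x)}$ has a $\Delta_0$ graph and is provably total and polynomially bounded.

\begin{defn}\label{Def:std}
Let $\Prf(X,x)$ be $\Sigma^B_0$.
The formula $\PR(x):\equiv\exists X\,\Prf(X,x)$ is a \emph{standard provability predicate} if it satisfies the following conditions.
\begin{description}
\item[$\mathbf{Eq}$:] There is a polynomial $P$ for which $\E$ proves the following. If $x$ has a proof of length at most $n$, then $\PR(x)$ has a witness of size at most $P(n+x)$. If $\PR(x)$ has a witness of size at most $n$, then $x$ has a proof of length at most $P(n+x)$.
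\item[$\mathbf{D1^U}$:] If $\V\vdash\varphi(x)$, then $\V\vdash\Box\varphi(\dot x)$.
\item[$\mathbf{D2^U}$:] $\V\vdash\Box(\varphi(\dot x)\to\psi(\dot x))\to(\Box\varphi(\dot x)\to\Box\psi(\dot x))$.
\item[$\mathbf{\Sigma_1C^U}$:] $\V\vdash\sigma(x)\to\Box\sigma(\dot x)$ for each $\Sigma_1$ formula $\sigma(x)$.
\item[$\mathbf{Exp}$:] $\V\vdash\Box(2^{\dot x}\dn)$.
\end{description}
\end{defn}

The last four conditions are the familiar properties of provability in $\mathsf S^1_2$, with $\Sigma_1$ in place of $\exists\Sigma^b_1$.
Standard provability predicates exist by Proposition \ref{Prop:exist}, and we fix one for the rest of the paper.

Let $\PL$ be the set of modal formulas all of whose arithmetical instances are provable in $\V$, and let $\TPL$ be the set of those all of whose instances are true.
Define $\PL_{\Sigma_1}$ like $\PL$, but with the variables ranging over $\Sigma_1$ sentences.
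The derivability conditions and L\"ob's theorem give $\GL\subseteq\PL$, $\mathsf S\subseteq\TPL$, and $\GLV\subseteq\PL_{\Sigma_1}$.

We abbreviate $\Con_{\Box^k\bot}(x)$ to $\Con_k(x)$.
Thus $\Con_0(\num n)$ and $\Con_1(\num n)$ are finite consistency statements for $\V$ and for $\V+\neg\Box\bot$, respectively.
We use the following form of Pudl\'ak's conjecture, where $\log^*$ is the inverse of $\tow$.

\begin{defn}
$\PC(n_0)$ is the sentence saying that for every $n\ge n_0$, the sentence $\Con_1(\num n)$ has no proof of length at most $n^{\log^*n}$.
\end{defn}

This bound is barely superpolynomial, but it is required at every large $n$.
It is therefore stronger than the mere absence of a polynomial upper bound.

Two lemmas will take us from $\E$ and $\E^+$ back to $\V$.

\begin{lem}\label{L:Lob}
If $\sigma$ is a $\Sigma_1$ sentence and $\E\vdash\Box\sigma\to\sigma$, then $\V\vdash\sigma$.
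\end{lem}
\begin{proof}
By $\mathbf{Eq}$, $\E$ proves that $\sigma$ holds if some $y$ codes a contradiction in $\V+\neg\sigma$.
By Parikh's theorem, for some $c$, $\V+\neg\sigma$ proves that no $y$ with $2^y_c\dn$ codes such a contradiction.
So $\V+\neg\sigma$ is inconsistent by Fact \ref{F:G2}.
\end{proof}

\begin{lem}\label{L:box}
If $\sigma$ and $\sigma'$ are $\Sigma_1$ sentences and $\E^+\vdash\sigma\to\sigma'$, then $\V\vdash\sigma\to\Box^m\sigma'$ for some $m$.
\end{lem}
\begin{proof}
Let $\psi(x)$ be $\Sigma_1$.
The last four conditions of Definition \ref{Def:std} give
$\V\vdash\exists x\,\psi(x)\to\Box\exists x(\psi(x)\land2^x\dn)$.
Applying this to $\exists x(\psi(x)\land y=2^x)$ and repeating, we get
\[
\V\vdash\exists x\,\psi(x)\to\Box^c\exists x(\psi(x)\land2^x_c\dn)
\]
for each $c$.
By Fact \ref{F:short}.1, $\mathbf{Eq}$, and Parikh's theorem, $\V\vdash2^x_c\dn\to\Box(\tow(\dot x)\dn)$ for some $c$.
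Hence
\[
\V\vdash\exists x\,\psi(x)\to\Box^{c+1}\exists x(\psi(x)\land\tow(x)\dn).
\]
Repeating once more, we may replace $\tow$ by any fixed iterate $F$ of it, at the cost of more boxes.
Now let $\psi(x)$ say that $\sigma$ has a witness of size at most $x$.
By Parikh's theorem, $\V\vdash\psi(x)\land F(x)\dn\to\sigma'$ for some such $F$.
\end{proof}

\section{Signed complexes and their subdivisions}\label{Sec:Comb}

In this section, we construct an NP-hard constraint problem whose solutions can be hidden from constant-depth circuits.
Hiding a computation from local tests by randomizing it is an idea from leakage-resilient cryptography \cite{ISW,BIS}.
Our switching lemma follows the induction of Furst, Saxe, and Sipser \cite{FSS}.
The evaluation of Frege proofs by local functions goes back to Ajtai \cite{Ajt} and to \cite{KPW,PBI}, and H\aa stad \cite{Has} used restrictions that replace a fine grid by a coarse one.

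Let $G=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf{ij}\}$ be the quaternion group.

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{signed complex} $K$ is a finite simplicial complex of dimension at most $2$, in which each edge lies in at most three triangles and each triangle $\tau$ has a sign $\varepsilon(\tau)=\pm1$.
\item A \emph{labeling} $x$ assigns an element $x(u,v)\in G$ to each oriented edge, with $x(v,u)=x(u,v)^{-1}$. We put $x(u,u)=1$.
\item It \emph{satisfies} $\tau=\{u,v,w\}$ if $x(u,v)x(v,w)x(w,u)=\varepsilon(\tau)$. It is a \emph{solution} if it satisfies all triangles.
\item For a function $g$ from vertices to $G$, let $x^g(u,v):=g(u)^{-1}x(u,v)g(v)$.
\end{itemize}
\end{defn}

Since the signs are central and equal to their inverses, satisfaction does not depend on the order of $u,v,w$.
Also, $x$ and $x^g$ satisfy the same triangles.

\begin{lem}\label{L:disc}
A labeling of the boundary of a signed triangulated disc extends to a solution if and only if its product around the boundary equals the product of all signs.
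Any two such extensions have the form $x$ and $x^g$, with $g=1$ on the boundary.
The same holds with $\{\pm1\}$ in place of $G$.
\end{lem}
\begin{proof}
The second cohomology of a disc is trivial, so there is a solution with values $\pm1$.
Multiplying by it reduces the lemma to the case where all signs are $1$.
By simple connectedness, the solutions are then the labelings $\psi(u)^{-1}\psi(v)$.
A boundary labeling has this form exactly when its product is $1$.
It determines $\psi$ on the boundary up to a constant left factor, and $\psi$ is arbitrary in the interior.
\end{proof}

The next lemma is a variant of the NP-hardness of systems of equations over non-abelian groups \cite{GR}.

\begin{lem}\label{L:NP}
From a propositional formula one can compute in polynomial time a signed complex that has a solution if and only if the formula is satisfiable.
\end{lem}
\begin{proof}
We reduce from the problem of making exactly one variable true in each of a given set of triples of distinct variables \cite{Sch}.
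Take unknowns $a,b\in G$ with commutator $[a,b]=-1$.
Up to an automorphism, $a=\mathbf i$ and $b=\mathbf j$.
For each variable $p$, take unknowns $a_p,b_p$ with
\[
[a_p,a]=[b_p,b]=[a_pb_p,ab]=1.
\]
Then $(a_p,b_p)$ is either $(\pm1,\pm1)$ or $(\pm\mathbf i,\pm\mathbf j)$, and we call $p$ true in the second case.
For each triple $\{p,q,r\}$, require
\[
[a_p,b_q]=[a_q,b_r]=[a_r,b_p]=1,\qquad[a_pa_qa_r,b]=-1.
\]
These equations say that at most one of the three is true and that an odd number are true.
Give each occurrence of an unknown its own copy, and link the copies in a chain by equations $c^{-1}c'=1$.
Now every unknown occurs at most three times.

Take a base vertex, a loop of three edges through it for each unknown, and a disc attached along the left side of each equation.
If the boundary of a disc runs through $u_0,u_1,\ldots$, triangulate it with new vertices $o,o_0,o_1,\ldots$ and the triangles $\{u_i,u_{i+1},o_i\}$, $\{o_i,o_{i+1},u_{i+1}\}$, and $\{o,o_i,o_{i+1}\}$.
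Give one of these triangles the right side of the equation as its sign, and give the others the sign $1$.
Lemma \ref{L:disc} completes the proof.
\end{proof}

Fix a positive integer $M$.
The \emph{subdivision} $K'$ of $K$ cuts each edge into $6M$ edges and each triangle into $(6M)^2$ triangles, in the usual way.
Its vertices are the functions $u$ from the vertices of $K$ to natural numbers that have sum $6M$ and whose support is a simplex.
Along an edge of $K'$, one unit moves from one coordinate to another.
The vertices whose support is a single point are called \emph{old}, and the others \emph{new}.
Every edge has a new endpoint, and every new vertex has degree at most $8$.
The \emph{carrier} of a simplex of $K'$ is the least simplex of $K$ containing it.
In each triangle $\tau$ of $K$, one fixed small triangle receives the sign $\varepsilon(\tau)$, and the others receive $1$.
We denote these signs by $\varepsilon'$.
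We write $K_\ell$ for the result of subdividing $\ell$ times with the same $M$.

A labeling of $K'$ \emph{contracts} to a labeling of $K$ by multiplication along the old edges.
By Lemma \ref{L:disc}, solutions contract to solutions.
We now define maps in the other direction.

Choose a weight $w(v)\in\{0,\ldots,M-1\}$ for each vertex $v$ of $K$.
For a vertex $u$ of $K'$, let $\phi(u)$ be the vertex $v$ maximizing $u(v)+w(v)$, with ties broken by a fixed order.
Some coordinate of $u$ is at least $2M$, so
\begin{equation}\label{eq:phi}
u(\phi(u))>M.
\end{equation}
In particular, $\phi(u)$ lies in the support of $u$.
An edge of $K'$ is \emph{cut} if $\phi$ differs at its endpoints, and its \emph{image} is then an edge of $K$.
A triangle of $K'$ is \emph{full} if $\phi$ is injective on it.

Let $\varepsilon^\phi$ assign to each full triangle the sign of its carrier, and $1$ to the other triangles.
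By Sperner's lemma, each triangle of $K$ contains an odd number of full triangles.
So the product of $\varepsilon^\phi\varepsilon'$ over each triangle of $K$ is $1$.
By Lemma \ref{L:disc}, there is a labeling $\kappa$ of $K'$ by $\pm1$ that is $1$ along the old edges and has product $\varepsilon^\phi\varepsilon'$ around each small triangle.
We compute one such $\kappa$ from $w$ by linear algebra.

\begin{defn}
Let $w$ be as above, and let $g$ map the vertices of $K'$ to $G$, with $g=1$ on the old vertices.
The \emph{restriction} $\rho$ given by $(w,g)$ sends a labeling $x$ of $K$ to the labeling
\[
\rho(x)(u,u'):=g(u)^{-1}\,\kappa(u,u')\,x(\phi(u),\phi(u'))\,g(u')
\]
of $K'$.
In a \emph{random} restriction, the weights and the values of $g$ at the new vertices are uniform and independent.
\end{defn}

\begin{lem}\label{L:rho}\leavevmode
\begin{enumerate}
\item The label that $\rho(x)$ gives to an uncut edge does not depend on $x$. The label of a cut edge depends only on the value of $x$ at its image.
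\item $\rho(x)$ satisfies every triangle that is not full, and every full triangle whose carrier is satisfied by $x$.
\item Suppose that $x$ is a solution on a subcomplex $H$ of $K$. For fixed $w$ and random $g$, the distribution of $\rho(x)$ on $H'$ does not depend on $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 is immediate.
In both cases of clause 2, the product of the labels $x(\phi(u),\phi(u'))$ around the triangle is $\varepsilon^\phi$, and $\kappa$ changes it to $\varepsilon'$.

For clause 3, note that $\rho(x)$ is a solution on $H'$ and contracts to $x$.
The functions $g$ act transitively on such solutions: first match the labels along the old edges, and then apply Lemma \ref{L:disc} in each triangle.
Hence the distribution is uniform on these solutions.
\end{proof}

In particular, $K$ has a solution if and only if $K'$ does.

\begin{lem}\label{L:few}
Let $V$ be a set of edges of $K'$, and let $w$ be random.
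Some edge of $V$ is cut with probability at most $18|V|/M$.
For $r\ge1$, the cut edges of $V$ have at least $2r^2$ distinct images with probability at most $(18|V|/M)^r$.
\end{lem}
\begin{proof}
If an edge $(u,u')$ is cut, with $\phi(u)=v$ and $\phi(u')=v'$, then
\[
u(v')-u(v)\le w(v)-w(v')\le u'(v')-u'(v).
\]
This leaves at most three values for $w(v)-w(v')$.
There are at most six choices of $(v,v')$ for each edge, which gives the first bound.

A graph with at least $2r^2$ edges contains a forest with $r$ edges, since otherwise it has at most $2r-2$ non-isolated vertices.
There are at most $(6|V|)^r$ ways to choose $r$ edges of $V$ together with oriented images forming a forest.
Exposing the weights from the roots of the forest outwards shows that each choice is realized with probability at most $(3/M)^r$.
\end{proof}

A Boolean function of labelings is \emph{$t$-local} if it depends on at most $t$ edges.
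These edges form its \emph{support}.
The next lemma is the hiding property.

\begin{lem}\label{L:hide}
Let $f$ be $t$-local on $K'$, where $M>18t$.
There is a number $p(f)$, equal to $0$ or at least $8^{-2t}$, with the following property.
Fix $w$, and let $x$ satisfy all triangles that contain the image of a cut edge in the support of $f$.
Then $f(\rho(x))=1$ holds with probability $p(f)$ over $g$.
\end{lem}
\begin{proof}
For fixed $w$ and $x$, the connected components of the support receive independent labels.
So it suffices to show that each component $C$ has the same distribution for all admissible $w$ and $x$.
Let $H$ be the subcomplex generated by the carriers of the edges of $C$.

A vertex of $C$ has a coordinate $v$ of size at least $2M$, and that coordinate is positive throughout $C$.
Hence $H$ is a cone with apex $v$, and so it has a solution: label the edges at $v$ by $1$ and the opposite edge of each triangle by its sign.
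By Lemma \ref{L:few}, some $w_0$ cuts no edge of $C$.
By Lemma \ref{L:rho}.1, the distribution $\mu$ on $C$ under $w_0$ does not depend on $x$.
By Lemma \ref{L:rho}.3, the distribution is $\mu$ under every $w$, provided that $x$ is a solution on $H$.

Now let $w$ and $x$ be admissible.
If $w$ cuts no edge of $C$, we may replace $x$ by a solution on $H$ without changing the labels on $C$.
If $w$ cuts an edge of $C$ with image $\{v,v'\}$, then by \eqref{eq:phi} both coordinates $v$ and $v'$ are positive throughout $C$.
Then every triangle of $H$ contains $\{v,v'\}$, so $x$ is already a solution on $H$.
In both cases the distribution is $\mu$.

Finally, $p(f)$ is a multiple of $8^{-2t}$, because at most $2t$ values of $g$ are involved.
\end{proof}

A Boolean function on $K$ is \emph{$s$-valid} if there is a set of at most $s$ triangles such that the function is true for every labeling satisfying them.
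This notion is meaningful even when $K$ has no solution.
By Lemma \ref{L:rho}, composition with a restriction preserves $s$-locality and $s$-validity.

\begin{lem}[The switching lemma]\label{L:switch}
For all $t$ and $a$, there is an $s$ such that the following holds for all sufficiently large $M$ and all $K$.
Let $D$ be a family of $t$-local functions on $K'$.
With probability at least $1-M^{-a}$ over $\rho$, there is a subfamily $D^*\subseteq D$ of size at most $s$ such that
\[
\Bigl(f\to\bigvee D^*\Bigr)\circ\rho\quad\text{is $s$-valid for every }f\in D.
\]
\end{lem}
\begin{proof}
We use induction on $t$, for all $a$ simultaneously.
The case where $D$ contains the constant $1$ is trivial, and so is the case $t=0$.
If $p(f)=0$, then $\neg f\circ\rho$ is $3t$-valid for every $\rho$ by Lemma \ref{L:hide}.
We may therefore assume that all $f\in D$ are non-constant and have $p(f)\ge8^{-2t}$.

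Put $L=\lceil8^{2t}(a+1)\ln M\rceil$ and $j=2(2a+2)^2$.
For large $M$, Lemma \ref{L:few} with $r=2a+2$ gives the following.
\begin{itemize}
\item[$(*)$] For a fixed set $V$ of at most $16tL$ edges, the set $J$ of images of its cut edges has size at most $j$, except with probability at most $M^{-a-1}$.
\end{itemize}
Choose a maximal subfamily of $D$ in which no two supports share a new vertex.

\begin{itemize}
\item Case 1: The subfamily has at least $L$ members $f_1,\ldots,f_L$.\\
Let $V$ be the union of their supports, and fix $w$ with $|J|\le j$.
Let $x$ satisfy the at most $3j$ triangles containing an edge of $J$.
The events $f_i(\rho(x))=1$ are independent over $g$.
By Lemma \ref{L:hide}, they all fail with probability at most $(1-8^{-2t})^L\le M^{-a-1}$.
They depend on $x$ only through its values on $J$, for which there are at most $8^j$ possibilities.
Thus, except with total probability at most $(1+8^j)M^{-a-1}\le M^{-a}$, each such $x$ makes some $f_i(\rho(x))$ true.
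Choose one $f_i$ for each possibility.
This gives $D^*$ such that $|D^*|\le8^j$ and $(\bigvee D^*)\circ\rho$ is $3j$-valid.

\item Case 2: The subfamily has fewer than $L$ members.\\
Let $V$ consist of the edges incident with a new vertex of one of their supports.
Then $|V|\le16tL$, and by maximality $V$ meets the support of every $f\in D$.
There are at most $M^c$ assignments $\beta$ of labels to $V$, where $c$ depends only on $t$ and $a$.
Fixing the labels according to $\beta$ turns $D$ into a family $D_\beta=\{f_\beta\mid f\in D\}$ of $(t-1)$-local functions.

Apply the induction hypothesis with the exponent $a+c+1$, and let $s'$ be the resulting constant.
Except with probability at most $2M^{-a-1}$, all the subfamilies $D_\beta^*$ exist and $|J|\le j$.
Then at most $8^j$ assignments $\beta$ occur as the labels of some $\rho(x)$ on $V$.
For each of these, put into $D^*$ one preimage of each member of $D_\beta^*$.
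When $\rho(x)$ agrees with $\beta$, we have $f(\rho(x))=f_\beta(\rho(x))$ for all $f\in D$.
Hence $|D^*|\le8^js'$, and each required implication is $8^js'$-valid.\qedhere
\end{itemize}
\end{proof}

A \emph{circuit on $K$} has $1$-local functions as its inputs, and has negations and disjunctions of any arity as its gates.
Its depth counts disjunctions only.

\begin{defn}
An \emph{$s$-evaluation} of a circuit on $K$ assigns an $s$-local function $h_A$ to each gate $A$ so that:
\begin{itemize}
\item each input is assigned to itself, and $h_{\neg A}=\neg h_A$;
\item if $A=\bigvee_iA_i$, then $h_A$ is the disjunction of at most $s$ of the $h_{A_i}$, and $h_{A_i}\to h_A$ is $s$-valid for every $i$.
\end{itemize}
\end{defn}

On a solution of $K$, each gate $A$ has the value $h_A$.
For fixed $s$, one can check an $s$-evaluation in polynomial time, without knowing whether a solution exists.

\begin{prop}\label{Prop:eval}
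For all $d$ and $a$, there is an $s$ such that the following hold for all sufficiently large $M$, all $K$, and all circuits $C$ of depth at most $d$ with fewer than $M^a$ gates.
\begin{enumerate}
\item If $C$ is a circuit on $K_d$, then $C\circ\rho$ has an $s$-evaluation on $K$, for some composition $\rho$ of $d$ restrictions.
\item If $C$ is a circuit on $K_{d+1}$, then for some composition $\rho$ of $d+1$ restrictions, $C\circ\rho$ has an $s$-evaluation on $K$ that assigns a constant to the output.
\end{enumerate}
\end{prop}
\begin{proof}
1. Suppose that after $i$ restrictions, the gates of depth at most $i$ have an $s_i$-evaluation.
For each disjunction of depth $i+1$, apply Lemma \ref{L:switch} to the family of functions assigned to its inputs.
By the union bound, one restriction works for all these families.
Compose the existing evaluation with it, and assign to each new disjunction the function $\bigvee D^*$ composed with it.

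2. Apply clause 1 with $K'$ in place of $K$.
By Lemma \ref{L:few}, there is a further restriction that cuts no edge in the support of the function assigned to the output.
\end{proof}

To treat Frege proofs, call a local function $f$ on $K'$ \emph{almost true} if $p(f)=1$.
Suppose that the supports of some functions have fewer than $M/18$ edges in total.
Then one $w$ cuts none of these edges, and for this $w$ and any fixed $x$, each of the functions is almost true exactly when it holds of $\rho(x)$ for all $g$.
Within this bound on the total support, almost true functions are therefore closed under logical consequence.
By Lemma \ref{L:rho}.2, they include the conditions imposed by the triangles, and hence the local functions that are $s$-valid.
The constant $0$ is not almost true.

We regard a set of formulas as a circuit whose gates are their subformulas.
The inputs of a disjunction are its maximal subformulas that are not disjunctions.

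\begin{lem}\label{L:Frege}
Consider a Frege proof whose variables are interpreted by $1$-local functions on $K'$, and let $h$ be an $s$-evaluation of it.
If $M$ is sufficiently large in terms of $s$, then the following functions are almost true:
\begin{enumerate}
\item $h_A$, for each line $A$;
\item $h_A\leftrightarrow A$, for each subformula $A$ with at most nine non-constant inputs;
\item $h_A\leftrightarrow h'_A$, for each subformula $A$ and each $s$-evaluation $h'$ of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
The function assigned to a disjunction is the disjunction of at most $s$ of the functions assigned to its inputs, and each of the latter implies it almost truly.
So $h_{A\lor B}\leftrightarrow h_A\lor h_B$ is almost true.
Clause 1 follows by induction on the proof, since each Frege rule is a fixed valid schema.
Clause 2 follows by induction on $A$.

For clause 3, let $A=\bigvee_iA_i$.
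By the induction hypothesis, each of the at most $s$ disjuncts $h_{A_i}$ of $h_A$ almost truly implies $h'_{A_i}$, and hence $h'_A$.
The converse is symmetric.
Each inference in these three inductions involves only $O(s^2)$ edges, and the inferences are made one at a time.
\end{proof}

\begin{rem}\label{Rem}\leavevmode
\begin{enumerate}
\item Only lower bounds on $M$ have been used.
The results thus hold for a disjoint union whose parts are subdivided with different parameters, with $M$ the least of them.
\item In Lemma \ref{L:switch}, each step of the induction multiplies $a+1$ by $2^{O(t)}$.
So $s$ and the threshold for $M$ are bounded by an exponential tower of fixed height in $t+a$.
In Proposition \ref{Prop:eval}, they are bounded by a tower of height $O(d+1)$ over $a$.
All the probability spaces have exponential size, and all the inductions are on elementary statements.
Hence the results of this section are theorems of $\E$, when the lower bounds on $s$ and $M$ are included as hypotheses.
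\end{enumerate}
\end{rem}

\section{Splitting inconsistency statements}\label{Sec:Split}

For $k\ge0$, let $R_k(p,q)$ be the conjunction of the following modal formulas:
\begin{align}
&\Box^{k+1}\bot\to p\lor q,\label{R1}\\
&p\land q\to\Box^{\min(k,1)}\bot,\label{R2}\\
&\Box(p\lor\Box^k\bot)\lor\Box(q\lor\Box^k\bot)\to\Box^{k+1}\bot.\label{R3}
\end{align}
Over the theory $\V+\neg\Box^k\bot$, they say that its inconsistency implies exactly one of $p$ and $q$, and that it proves neither of them if it is consistent.

\begin{thm}\label{Thm:main}
Let $k=0$, or let $k\ge1$ and suppose that $\E\vdash\neg\Box^k\bot\to\PC(n_0)$ for some $n_0$.
\begin{enumerate}
\item There are no $\Sigma_1$ sentences $\sigma_0,\sigma_1$ such that $\V\vdash R_k(\sigma_0,\sigma_1)$.
\item There is an $m$ such that $\V\vdash\Box R_k(\sigma_0,\sigma_1)\to\Box^m\bot$ for all $\Sigma_1$ sentences $\sigma_0,\sigma_1$.
\end{enumerate}
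\end{thm}

\begin{proof}
1. Assume $\V\vdash R_k(\sigma_0,\sigma_1)$.
We shall derive $\V\vdash\Box^{k+1}\bot$, which contradicts the soundness of $\V$.

By the Cook--Levin theorem and Lemma \ref{L:NP}, there are signed complexes $K(n)$, computable in time polynomial in $n$, such that $\E$ proves
\[
K(n)\text{ has a solution}\iff\neg\Con_k(n).
\]
Let $K(n)_\ell$ be the $\ell$-fold subdivision with $M=n$.
Fix a machine that prints the triangles and signs of $K(n)_\ell$ from $n$ and $\ell$, in time polynomial in $n$ for each fixed $\ell$.

Let $\delta(z,W,X,Y)$ be a $\Sigma^B_0$ formula saying the following:
\begin{itemize}
\item $z$ is a triple $\langle n,\ell,z'\rangle$, and $W$, $X$, and $Y$ have length at most $z$;
\item $W$ is the computation of the machine on $n$ and $\ell$, and $X$ is its output;
\item $Y$ is a solution of $X$.
\end{itemize}
The string $Y$ stores three bits for each pair of vertices.
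We write the last condition as a universal quantification over triples of vertices, whose matrix mentions nine bits of $Y$.
Put $\eta(z):\equiv\exists W\exists X\exists Y\,\delta$ and
\[
\alpha(z,W,X,Y,Z):\equiv\delta(z,W,X,Y)\land\Prf\bigl(Z,\gn{\eta(\dot z)\to\Box^k\bot}\bigr).
\]
By $\mathbf{\Sigma_1C^U}$ and $\mathbf{D2^U}$, we have $\V\vdash\alpha\to\Box^{k+1}\bot$.
By \eqref{R1} and Fact \ref{F:cut}.2, there is a $\Sigma^B_0$ formula $\gamma$ such that
\begin{equation}\label{eq:gamma}
\V\vdash\alpha\land\neg\gamma\to\sigma_0\qquad\text{and}\qquad\V\vdash\alpha\land\gamma\to\sigma_1.
\end{equation}
Let $d$ bound the depth of the translations of $\gamma$.
If $k=0$, then \eqref{R2} gives
\begin{equation}\label{eq:agree}
\V\vdash\alpha\land\alpha'\to(\gamma\leftrightarrow\gamma'),
\end{equation}
where the primes indicate a second list of variables.
In this case, let $e$ bound the depth of the Frege proofs of the translations of \eqref{eq:agree}.
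If $k\ge1$, let $e=0$.
Only now do we fix $\ell:=d+e+2$.

For each $n$, let $W_n$ and $X_n$ be the computation and the output for $n$ and $\ell$.
Let $z_n=\langle n,\ell,z'\rangle$, where $z'$ is a sufficiently large fixed polynomial in $n$.
Since solutions contract to solutions, $\E$ proves $\eta(z_n)\to\neg\Con_k(n)$.
By clauses 2 and 4 of Fact \ref{F:short}, the sentences $\eta(\num{z_n})\to\Box^k\bot$ have short proofs.
By $\mathbf{Eq}$, there is a constant $c$ such that, provably in $\E$, for each $n\ge2$ some $Z$ of length at most $n^c$ satisfies the second conjunct of $\alpha$ at $z_n$.
We call such a $Z$ an \emph{advice} for $n$.

Code the labelings of $K(n)_\ell$ by strings $Y$ of a fixed length.
Then $\gamma(z_n,W_n,X_n,Y,Z)$ translates into a circuit $C_{n,Z}$ on $K(n)_\ell$, of depth at most $d$ and size polynomial in $n$.
Let $s$ be the constant that Proposition \ref{Prop:eval} gives for these circuits.

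For $b\in\{0,1\}$, we say that $n$ \emph{has color $b$} if there exist
\begin{itemize}
\item an advice $Z$ for $n$,
\item a composition $\rho$ of $d+1$ restrictions, sending labelings of $K(n)_{e+1}$ to labelings of $K(n)_\ell$, and
\item an $s$-evaluation of $C_{n,Z}\circ\rho$ that assigns the constant $b$ to the output.
\end{itemize}
These data can be checked in time polynomial in $n$.
So this is a $\Sigma_1$ property of $n$ with witnesses of polynomial size.

\begin{cl}\label{Cl:color}
For some $n_1$, $\E$ proves the following for all $n\ge n_1$.
\begin{enumerate}
\item $n$ has a color.
\item If $n$ has color $b$ and $\neg\Con_k(n)$, then $\sigma_b$ has a witness of size polynomial in $n$.
\end{enumerate}
\end{cl}
\begin{proof}
Clause 1 is Proposition \ref{Prop:eval}.2.
For clause 2, take a solution $x$ of $K(n)_{e+1}$.
Then $\rho(x)$ is a solution of $K(n)_\ell$, so its code $Y$ satisfies $\alpha$.
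The evaluation shows that $\gamma$ has the value $b$ at $Y$.
Now apply \eqref{eq:gamma} and Parikh's theorem.
\end{proof}

\begin{cl}\label{Cl:const}
For some $n_2\ge n_1$, $\E+\neg\Box^k\bot$ proves that if $n\ge n_2$ has color $b$ and $n+1$ has color $b'$, then $b=b'$.
\end{cl}
\begin{proof}\leavevmode
\begin{itemize}
\item Case 1: $k=0$.\\
We argue in $\E$.
Take the Frege proof of the translation of \eqref{eq:agree} for $z_n$ and $z_{n+1}$.
Substitute the bits of the two computations, the two outputs, and the two advices.
Interpret the bits of $Y$ and $Y'$ through the restrictions that witness the two colors.
The result is a circuit of depth at most $e$ and polynomial size on the disjoint union of $K(n)_{e+1}$ and $K(n+1)_{e+1}$.

By Proposition \ref{Prop:eval}.1 and Remark \ref{Rem}.1, for large $n$, $e$ further restrictions give it an $s'$-evaluation $h$ on the disjoint union of $K(n)_1$ and $K(n+1)_1$.
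Here $s'\ge s$ is a constant.
This complex is still a subdivision, so Lemma \ref{L:Frege} applies.

The translation of $\alpha$ is built by conjunctions from formulas with at most nine non-constant inputs, each of which is $1$-valid.
The function that $h$ assigns to a conjunction is the conjunction of at most $s'$ of the functions assigned to its conjuncts.
So Lemma \ref{L:Frege}.2 shows that $h_\alpha$ is almost true, and likewise $h_{\alpha'}$.
By Lemma \ref{L:Frege}.1, $h_\gamma\leftrightarrow h_{\gamma'}$ is almost true.

The evaluations witnessing the colors remain evaluations under the further restrictions.
By Lemma \ref{L:Frege}.3, both $h_\gamma\leftrightarrow b$ and $h_{\gamma'}\leftrightarrow b'$ are almost true.
Hence $b=b'$.

\item Case 2: $k\ge1$.\\
Let $\chi(n)$ say that $n\ge n_1$ and that, for some $b$, $n$ has color $b$ and $n+1$ has color $1-b$.
In $\E$, suppose $\chi(n)$ and $\neg\Con_k(n)$.
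Then also $\neg\Con_k(n+1)$.
By Claim \ref{Cl:color}.2, both $\sigma_0$ and $\sigma_1$ have witnesses of polynomial size.
By \eqref{R2}, Parikh's theorem, and $\mathbf{Eq}$, $\bot$ has a proof of polynomial length.

Moreover, $\V\vdash\Box\bot\to\Box^k\bot$, so a proof of $\Box\bot$ extends to a proof of $\Box^k\bot$ by adding a constant number of symbols.
Thus there are constants $c_1$ and $c_2$ such that $\E$ proves
\[
\chi(n)\land\Con_0(n^{c_1})\to\Con_1(n-c_2)
\]
for all $n\ge c_2$.

By Fact \ref{F:short}.2, the instances of this implication have short proofs.
So do the sentences $\Con_0(\num{n^{c_1}})$, by Fact \ref{F:short}.4, and the true instances of $\chi$, by Fact \ref{F:short}.3.
Consequently, $\E$ proves that whenever $\chi(n)$ holds, $\Con_1(\num{n-c_2})$ has a proof of length polynomial in $n$.
Beyond a fixed $n_2$, this contradicts $\PC(n_0)$.\qedhere
\end{itemize}
\end{proof}

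Let $b$ be a color of $n_2$.
This is a true $\Sigma_1$ fact, so it is provable.
By Claims \ref{Cl:color}.1 and \ref{Cl:const} and elementary induction, $\E+\neg\Box^k\bot$ proves that every $n\ge n_2$ has color $b$.
By $\mathbf{Eq}$, $\E$ proves that $\Box^{k+1}\bot$ implies $\neg\Con_k(n)$ for some $n\ge n_2$.
So Claim \ref{Cl:color}.2 gives
\[
\E\vdash\Box^{k+1}\bot\to\sigma_b\lor\Box^k\bot.
\]
Together with \eqref{R3}, this yields $\E\vdash\Box(\sigma_b\lor\Box^k\bot)\to\sigma_b\lor\Box^k\bot$.
By Lemma \ref{L:Lob}, $\V\vdash\sigma_b\lor\Box^k\bot$.
By $\mathbf{D1^U}$ and \eqref{R3}, $\V\vdash\Box^{k+1}\bot$, as required.

\medskip
2. The argument above transforms a proof of $R_k(\sigma_0,\sigma_1)$ into a proof of $\Box^{k+1}\bot$.
We check that $\E^+$ verifies this transformation, uniformly in $\sigma_0$ and $\sigma_1$.
It has a fixed number of steps, each of one of the following kinds.
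\begin{itemize}
\item We apply Fact \ref{F:cut} to a proof in $\V$ or $\E$.
This requires free-cut elimination, which is available in $\E^+$, followed by elementary operations.
\item We compute constants such as $s$, $s'$, $n_1$, and $n_2$, and find a color of $n_2$.
By Remark \ref{Rem}.2, and since $\log^*n\ge c$ for $n\ge\tow(c)$, these objects are bounded by a fixed iterate of $\tow$ applied to the earlier data.
\item We write down proofs in $\E$.
They consist of instances of the fixed theorems of Section \ref{Sec:Comb} and Fact \ref{F:short}, the proofs obtained earlier, and the equivalences between particular $\Sigma^B_0$ formulas and their translations.
They are elementary in the earlier data.
\item We apply Fact \ref{F:G2}, whose proof is an elementary transformation of proofs.
\end{itemize}
So the output is bounded by a fixed iterate of $\tow$, and its correctness is proved by bounded induction.

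Let $\sigma^*$ be the $\Sigma_1$ sentence saying that $\PR(x)$ holds for the code $x$ of some sentence $R_k(\sigma_0,\sigma_1)$ with $\Sigma_1$ sentences $\sigma_0,\sigma_1$.
We have shown $\E^+\vdash\sigma^*\to\Box^{k+2}\bot$.
By Lemma \ref{L:box}, $\V\vdash\sigma^*\to\Box^m\bot$ for some $m$.
For each particular pair, $\V\vdash\Box R_k(\sigma_0,\sigma_1)\to\sigma^*$.
\end{proof}

The case $k=0$ rules out witness comparison in $\V$, however the proofs are ordered.

\begin{cor}\label{Cor:Rosser}
There are no $\Sigma_1$ formulas $P(x)$ and $N(x)$ such that for every sentence $\varphi$, $\V$ proves
\begin{align*}
&P(\gn\varphi)\to\Box\varphi,\qquad N(\gn\varphi)\to\Box\neg\varphi,\qquad\neg\bigl(P(\gn\varphi)\land N(\gn\varphi)\bigr),\\
&\Box\varphi\lor\Box\neg\varphi\to P(\gn\varphi)\lor N(\gn\varphi).
\end{align*}
\end{cor}
\begin{proof}
Otherwise, take $\varphi$ with $\V\vdash\varphi\leftrightarrow N(\gn\varphi)$, and put $\sigma_0:\equiv N(\gn\varphi)$ and $\sigma_1:\equiv P(\gn\varphi)$.
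Then \eqref{R1} and \eqref{R2} are provable for $k=0$.
In $\V$, each $\sigma_i$ implies $\Box\sigma_i$, and hence implies both $\Box\varphi$ and $\Box\neg\varphi$.
Also, $\Box\sigma_0\lor\Box\sigma_1$ implies $\Box\varphi\lor\Box\neg\varphi$, and hence $\sigma_0\lor\sigma_1$.
So \eqref{R3} is provable too, contrary to Theorem \ref{Thm:main}.1.
\end{proof}

\section{Arithmetical incompleteness of $\GLV$, $\GL$, and $\mathsf S$}\label{Sec:PL}

Let $\mathcal F_k$ be the following transitive Kripke frame.
It has two disjoint chains, each with $k+1$ points, and further points $r_1,r_2,\ldots$.
The point $r_i$ sees both chains and all $r_j$ with $j<i$.
This is a frame for $\GL$.
The formula $\Box^{k+1}\bot$ holds exactly on the two chains, and $\Box^m\bot$ fails at $r_{m+1}$.

\begin{thm}[The arithmetical incompleteness of $\GLV$]\label{Thm:GLV}
For every standard provability predicate of $\V$, we have $\GLV\subsetneq\PL_{\Sigma_1}$.
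\end{thm}
\begin{proof}
By Theorem \ref{Thm:main}.2, $\Box R_0(p,q)\to\Box^m\bot$ belongs to $\PL_{\Sigma_1}$ for some $m$.
In $\mathcal F_0$, make $p$ true only at the first endpoint and $q$ true only at the second, and make all other variables false.
The axioms of $\GLV$ and the formula $R_0(p,q)$ hold at every point.
Hence $\Box R_0(p,q)\to\Box^m\bot$ fails at $r_{m+1}$, and it is not a theorem of $\GLV$.
\end{proof}

\begin{thm}[The conditional arithmetical incompleteness of $\GL$ and $\mathsf S$]\label{Thm:GL}
Suppose that $\E^+\vdash\PC(n_0)$ for some $n_0$.
Then $\GL\subsetneq\PL$ and $\mathsf S\subsetneq\TPL$.
Both inclusions are proper already for formulas with one variable.
\end{thm}
\begin{proof}
The sentence $\neg\PC(n_0)$ is $\Sigma_1$.
By Lemma \ref{L:box}, $\V\vdash\neg\PC(n_0)\to\Box^k\bot$ for some $k\ge1$, so Theorem \ref{Thm:main} applies to this $k$.
Let $B(p):\equiv R_k(\Box p,\Box\neg p)$.
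For every sentence $\varphi$, both $\Box\varphi$ and $\Box\neg\varphi$ are $\Sigma_1$.
Therefore $\neg\Box B(p)$ belongs to $\TPL$, and $\Box B(p)\to\Box^m\bot$ belongs to $\PL$ for some $m$.

In $\mathcal F_k$, make $p$ true exactly on the first chain.
Then $B(p)$ holds on the two chains.
Since $k\ge1$, the root of the first chain refutes $\Box\neg p\lor\Box^k\bot$, and the root of the second refutes $\Box p\lor\Box^k\bot$.
So $B(p)$ also holds at every $r_i$.
It follows that $\GL\nvdash\Box B(p)\to\Box^m\bot$.

The logic $\mathsf S$ is the closure under modus ponens of $\GL$ and the formulas $\Box A\to A$.
Each of the latter fails at no more than one $r_i$, so every theorem of $\mathsf S$ holds at all but finitely many $r_i$.
Hence $\mathsf S\nvdash\neg\Box B(p)$.
\end{proof}

\begin{cor}
If either of Solovay's theorems holds for $\V$ with a standard provability predicate, then for no $n_0$ is $\PC(n_0)$ provable in $\ID+\mathrm{supexp}$.
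\end{cor}

The weakness of $\V$ entered the proof of Theorem \ref{Thm:GL} through the constant depth of $\gamma$.
For $\mathsf S^1_2$, the corresponding test is a general polynomial-size circuit, to which Proposition \ref{Prop:eval} does not apply.

\begin{prob}
Do the formulas $\Box R_k(\Box p,\Box\neg p)\to\Box^m\bot$, for suitable $k\ge1$ and $m$, belong to the provability logics of $\mathsf S^1_2$ and $\ID+\Omega_1$?
\end{prob}

\appendix

\section{Appendix: A standard provability predicate}

The following presentation allows proofs to be joined by modus ponens, and allows the verification of a true $\Sigma_1$ fact to be abbreviated by its witness.

\begin{prop}\label{Prop:exist}
There is a standard provability predicate of $\V$.
\end{prop}
\begin{proof}
We use the arithmetization of syntax in $\ID$ from \cite[Chapter V]{HP}.
Let $U(e,x)$ be the usual universal $\Sigma_1$ formula.
It asserts that the $\Sigma_1$ formula with code $e$ has a witness at $x$, together with a table of the values of the subterms and subformulas of its matrix.
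The table covers all assignments below a sufficient bound and obeys Tarski's conditions.
For a fixed $\Sigma_1$ formula $\sigma(x)$, comprehension supplies the table, and external induction on the matrix shows that every such table is correct.
Hence $\V\vdash\sigma(x)\leftrightarrow U(\gn\sigma,x)$.

Let $\Prf(X,x)$ say that $X$ codes a sequence of pairs $(y_i,W_i)$ of numbers $y_i\le|X|$ and strings $W_i$, that the last number is $x$, and that each pair is of one of the following kinds.
\begin{enumerate}
\item $W_i$ is an accepting computation of a fixed machine that guesses a proof of $y_i$ and checks it in polynomial time.
\item $y_i=\gn{U(\num e,\num n)}$ for some $e$ and $n$, and $W_i$ is a witness for $U(e,n)$.
\item $y_i=\gn{2^{\num n}\dn}$ for some $n$.
\item $y_i$ follows from earlier lines by modus ponens, or by instantiating a universal number quantifier with a numeral. In the second case, $W_i$ records which positions of the two lines correspond.
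\end{enumerate}
This is a $\Sigma^B_0$ condition.

A proof gives a sequence with a single line, of the first kind.
Conversely, by clauses 1 and 3 of Fact \ref{F:short}, each line of the second or third kind has a proof of length polynomial in $|X|$.
This gives $\mathbf{Eq}$.

Provably in $\V$, two sequences can be concatenated and a line can be appended.
Appending a modus ponens gives $\mathbf{D2^U}$.
Appending an instantiation to a fixed sequence for $\forall x\,\varphi(x)$ gives $\mathbf{D1^U}$.
A line of the third kind gives $\mathbf{Exp}$.
Finally, a line of the second kind gives $\sigma(x)\to\Box U(\gn\sigma,\dot x)$, and $\mathbf{\Sigma_1C^U}$ follows by $\mathbf{D1^U}$ and $\mathbf{D2^U}$.
\end{proof}

\end{document}
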